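\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bt}{\boldsymbol{\theta}}

\title[Koblitz's conjecture for Drinfeld modules]{Koblitz's conjecture for Drinfeld modules over large finite fields}
\author{Claude}
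\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09, 11T55, 11N05, 12F10}
\keywords{Drinfeld modules, Koblitz's conjecture, Euler--Poincar\'e characteristic, factorization statistics, Galois groups}

\begin{document}

\begin{abstract}
We prove the large finite field form of Koblitz's conjecture for Drinfeld
modules over $\F_q(T)$, in every rank $r$ and every characteristic. For
$n\geq48r^4$ and a module whose coefficients are polynomials of bounded
degree, the Euler--Poincar\'e characteristic of the reduction is prime at
$Cq^n/n^2+O(q^{n-1/2})$ primes of degree $n$. The constant $C$ is an
explicit integer, and it vanishes exactly when $\F_{q^n}$ contains a nonzero
submodule of constants. When $C\neq0$, we also determine the frequency of
every factorization type.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

For an elliptic curve $E$ over $\mathbb Q$, Koblitz \cite{Koblitz}
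conjectured that $\#E(\F_p)$ is prime for about $C_E\,x/(\log x)^2$ primes
$p\leq x$; the constant was later corrected by Zywina \cite{ZywinaK}. Over
$A=\F_q[T]$, the curve is replaced by a Drinfeld module $\phi$. The order of
the group of points is replaced by the Euler--Poincar\'e characteristic
$\chi_\phi(\fp)$, the monic generator of the Fitting ideal of $\F_\fp=A/\fp$
regarded as an $A$-module through $\phi$. Jain \cite{Jain} carried the
conjecture over to this setting; see also \cite[\S2.2]{Zywina}. One expects
$\chi_\phi(\fp)$ to be prime for about $C_\phi\,q^n/n^2$ primes $\fp$ of
degree $n$. For a class of modules of rank two, Jain obtained values with a
bounded number of prime factors.

For the Carlitz module, $\chi_\phi(\fp)=\fp-1$, so the question is the twin
prime problem in $A$. That problem was solved for fixed $n$ and $q\to\infty$
by Bender and Pollack \cite{BP}, with generalizations by Bary-Soroker
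\cite{BS} and Entin \cite{Entin}. Sawin and Shusterman \cite{SS} later
solved it for suitable fixed $q$ and $n\to\infty$. In higher rank,
$\chi_\phi(\fp)$ is in general not a symmetric function of the roots of
$\fp$, and these results do not apply. To our knowledge, the asymptotic has
not been known in either limit for modules of rank at least two without
complex multiplication.

Here we settle the problem in the limit $q\to\infty$. Let
\[
\phi_T=T+g_1\tau+\dots+g_r\tau^r,\qquad g_j\in A,\quad g_r\neq0,\quad \deg g_j\leq h,
\]
and put $s=\gcd\{j:g_j\neq0\}$. We call $\phi$ \emph{obstructed in degree
$n$} if $T+\sum_j\omega^jg_j$ is constant for some $n$-th root of unity
$\omega$. Our main result (Theorem~\ref{thm:koblitz}) is that \emph{for
$n\geq48r^4$,}
\[
\#\{\fp:\ \deg\fp=n,\ \chi_\phi(\fp)\text{ is prime}\}
=C\,\frac{q^n}{n^2}+O_{n,h}\bigl(q^{n-1/2}\bigr),
\]
\emph{where $C=0$ if $\phi$ is obstructed in degree $n$, and $C=\gcd(s,n)$
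otherwise.} We do not prove the conjecture for fixed $q$ and $n\to\infty$.

The proof begins with a study of matrix products. In
Section~\ref{s:det} we realize $\chi_\phi(\fp)$ as a specialization of a
polynomial $f(\theta_0,\dots,\theta_{n-1},t)$. Up to a unit, $f$ equals
$\det(1-\Phi)$, where $\Phi$ is a product of $n$ companion matrices; products
of this kind are a familiar way to compute Frobenius polynomials, cf.\
\cite{Gekeler}. Suppose $s=1$. We show that \emph{the values of $\Phi$ fill
out $\GL_r$ modulo any polynomial in $t$ whose roots avoid a certain finite
set}, once $n$ is large (Lemma~\ref{lem:products},
Proposition~\ref{prop:group}). This is a geometric counterpart of Pink's
density theorem \cite{Pink}, but it is proved directly. We then show that
\emph{these values are equidistributed} (Proposition~\ref{prop:equi}). That
step combines two known ideas: convolution improves the fibres of a
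morphism to a group, as in Glazer and Hendel \cite{GH}, and a finite group
without small representations mixes quickly, as in Gowers \cite{Gowers}.

The rest of the paper concerns the polynomial $f$. In the unobstructed case,
\emph{its Galois group is $S_n$} (Theorem~\ref{thm:galois}). As in
\cite{Entin}, multiple transitivity comes from counting points. The
transposition comes from a point at which $f$ has a single double root. The
Lang--Weil estimate then gives \emph{the frequency of every factorization
type of $\chi_\phi(\fp)$} (Theorem~\ref{thm:types}).

Three features distinguish these results from earlier work.
\begin{enumerate}
\item They count prime values, where \cite{Jain} produces almost primes.
In particular, they detect the parity of the number of prime factors.
\item They hold for each individual module, with no assumption on its
Galois representations or on the characteristic. The factorization
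statistics used by Narayanan \cite{Narayanan} are averages over all modules
of rank two at a fixed prime.
\item The only obstruction to prime values is an explicit fixed divisor,
which can be read off from the coefficients of $\phi_T$.
\end{enumerate}
Section~\ref{s:comparison} compares our constant with the conjectural one
and shows that a bound on the degrees of the $g_j$ is necessary.

\section{The Euler--Poincar\'e characteristic as a determinant}\label{s:det}

Throughout, $k$ is an algebraic closure of $\F_q$, primes of $A$ are monic,
and $\tau$ is the map $x\mapsto x^q$. Varieties and algebraic groups are
reduced and defined over $k$. We fix $g_1,\dots,g_r\in A$ as in the
introduction and an integer $n>r$.

Let $\bt=(\theta_i)_{i\in\mathbb Z/n}$ be variables. Define an $n\times n$
matrix $D(\bt)$ and a polynomial $f$ by
\begin{equation}\label{eq:D}
(D(\bt)x)_i=\theta_ix_i+\sum_{j=1}^rg_j(\theta_i)x_{i+j},
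\qquad f(\bt,t)=\det\bigl(t-D(\bt)\bigr).
\end{equation}
Then $f$ is monic of degree $n$ in $t$, it is invariant under cyclic shifts
of $\bt$, and its coefficient of $t^{n-1}$ is $-\sum_i\theta_i$.

\begin{lem}\label{lem:special}
If $\fp$ is a prime of degree $n$ with root $\alpha\in k$, then
\[
\chi_\phi(\fp)=f(\alpha,\alpha^q,\dots,\alpha^{q^{n-1}},T).
\]
\end{lem}

\begin{proof}
The polynomial $\chi_\phi(\fp)$ is the characteristic polynomial of the
$\F_q$-linear map $x\mapsto\alpha x+\sum_jg_j(\alpha)x^{q^j}$ on
$\F_{q^n}$. The isomorphism $\F_{q^n}\otimes_{\F_q}k\to k^n$,
$x\otimes1\mapsto(x^{q^i})_i$, turns this map into $D(\bt)$ with
$\theta_i=\alpha^{q^i}$.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $c\in k$. Then $f(\bt,c)$ vanishes identically if and only if
$T+\sum_j\omega^jg_j=c$ for some $\omega\in k$ with $\omega^n=1$.
\end{lem}

\begin{proof}
Given such an $\omega$, the vector $(\omega^i)_i$ is an eigenvector of
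$D(\bt)$ with eigenvalue $c$. Conversely, set every $\theta_i$ equal to $T$.
Then $D(\bt)$ is a polynomial in the cyclic shift matrix, so all its
eigenvalues have the form $T+\sum_j\omega^jg_j$ with $\omega^n=1$. One of
them must equal $c$.
\end{proof}

\begin{rem}
Write $\phi_T=\sum_iT^iP_i(\tau)$ with $P_i\in\F_q[X]$. The module is
obstructed in degree $n$ exactly when $X^n-1$ and the $P_i$, $i\geq1$, have
a common root. Equivalently, the set of $x\in\F_{q^n}$ for which $\phi_T(x)$
is constant is not $\{0\}$. This set is stable under $\phi_T$, so it is a
submodule of $\F_\fp$ for every $\fp$ of degree $n$.
\end{rem}

For $g_r(\theta)\neq0$, let $M(\theta)=M(\theta,t)$ be the companion matrix
sending the column $(x_0,\dots,x_{r-1})$ to $(x_1,\dots,x_r)$, where
\[
g_r(\theta)x_r=(t-\theta)x_0-\sum_{j=1}^{r-1}g_j(\theta)x_j .
\]
Thus
\begin{equation}\label{eq:M}
\det M(\theta)=(-1)^{r-1}\frac{t-\theta}{g_r(\theta)},\qquad
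\det\bigl(X-M(\theta)\bigr)=\frac{\theta-t+\sum_jg_j(\theta)X^j}{g_r(\theta)} .
\end{equation}
Let $e$ be the last standard basis vector. The vectors $M(\theta)^ie$,
$0\leq i<r$, form a basis of $k[t]^r$, and $M(\theta')-M(\theta)$ has image
in $k[t]e$. Put
\[
\Phi(\bt)=M(\theta_{n-1})\cdots M(\theta_1)M(\theta_0).
\]

\begin{lem}\label{lem:transfer}
The elements $f$ and $\det(1-\Phi)$ differ by a unit of the ring
$\mathcal O=k[t,\theta_i,g_r(\theta_i)^{-1}:i\in\mathbb Z/n]$.
\end{lem}

\begin{proof}
Put $v_i=(x_i,\dots,x_{i+r-1})$. The $i$-th equation of the system
$(t-D)x=0$ says that $v_{i+1}=M(\theta_i)v_i$. Hence, with values in any
$\mathcal O$-module, the solutions of this system correspond naturally to
those of $(1-\Phi)v_0=0$. The two systems therefore present isomorphic
$\mathcal O$-modules, and the two determinants generate the same Fitting
ideal.
\end{proof}

\section{The group generated by the companion matrices}\label{s:group}

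In Sections~\ref{s:group}--\ref{s:galois} we assume that $s=1$. The general
case is reduced to this one in Section~\ref{s:count}.

\begin{defn}
An element $c\in k$ is \emph{regular} if $g_r(c)\neq0$ and there is no
$\omega\in k$ with $T+\sum_j\omega^jg_j=c$.
\end{defn}

Only finitely many elements are irregular. Indeed, if
$T+\sum_j\omega^jg_j$ is constant, then $1+\sum_jg_j'(0)\omega^j=0$, which
leaves at most $r$ values of $\omega$.

For a monic $\fm\in k[t]$, put
\[
R=k[t]/\fm,\qquad G_\fm=\GL_r(R),\qquad
U_\fm=\{\theta\in k:\ g_r(\theta)\fm(\theta)\neq0\}.
\]
We regard $G_\fm$ as a connected algebraic group of dimension $r^2\deg\fm$.
It contains $M(\theta)$ for $\theta\in U_\fm$; let $M_0$ be one of these
matrices. Let $B$ be the subgroup generated by all
$M(\theta')M(\theta)^{-1}$, and let $H$ be the subgroup generated by all
$M_0^iBM_0^{-i}$, $i\in\mathbb Z$. Both are generated by irreducible
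constructible sets containing $1$, so both are closed and connected
\cite[Prop.~2.2]{Borel}. Every $M(\theta)$ lies in $BM_0$ and normalizes
$H$.

\begin{lem}\label{lem:products}
The product map $U_\fm^{\,l}\to HM_0^l$,
$(\theta_i)\mapsto M(\theta_{l-1})\cdots M(\theta_0)$, is dominant for
$l\geq\dim G_\fm$ and surjective for $l\geq2\dim G_\fm$.
\end{lem}

\begin{proof}
The closure $Y_l$ of the image is irreducible, and $Y_{l+1}$ contains
$M(\theta)Y_l$ and $Y_lM(\theta)$ for all $\theta$. If
$\dim Y_{l+1}=\dim Y_l$, all these sets coincide. Then $Y_{l+1}$ is stable
under left multiplication by $B$ and under conjugation by $M_0$. It is
therefore stable under $H$, and $Y_l=HM_0^l$. So $\dim Y_l$ increases
strictly until $Y_l$ is the whole coset, which proves the first claim.

For the second, write $l=a+b$ with $a,b\geq\dim G_\fm$. The images for
lengths $a$ and $b$ contain dense open subsets $V_a$ and $V_b$ of their
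cosets. For any $g\in HM_0^l$, the sets $V_a$ and $gV_b^{-1}$ meet.
\end{proof}

\begin{prop}\label{prop:group}
Let $\fm=(t-c)^a\fm'$, where $a\geq1$, $c$ is regular, and $\fm'(c)\neq0$.
Put $R_c=k[t]/(t-c)^a$, so that $G_\fm=\GL_r(R_c)\times G_{\fm'}$. Then
\[
H\supseteq\GL_r(R_c)\times1 .
\]
In particular, $H=G_\fm$ if all roots of $\fm$ are regular.
\end{prop}

\begin{proof}
Let $N=\{g\in\GL_r(R_c):(g,1)\in H\}$. This is a closed subgroup normalized
by every $M(\theta)$. Denote its identity component by $N^0$.

\emph{Step 1: a torus in $N$.} Let $u\in k[t]$ be monic and prime to
$g_r\fm$. By \eqref{eq:M}, the product of $\det M(\theta)$ over the roots of
$u$ is $u(t)$ times a nonzero scalar. That scalar is the inverse of a
resultant, up to sign, so it depends only on $\deg u$ and $u\bmod g_r$.
Given $z\in R_c^\times$, choose monic $u_1,u_2$ of the same degree with
\[
u_1\equiv u_2\equiv1\pmod{g_r\fm'},\qquad
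u_1\equiv z,\quad u_2\equiv1\pmod{(t-c)^a}.
\]
Dividing the two products shows that
\begin{equation}\label{eq:detB}
\det B\supseteq R_c^\times\times1 .
\end{equation}
In particular, $B$ contains a one-dimensional torus $S$ with
$\det S=k^\times\times1$.

Every $b\in B$ satisfies $(b-1)R^r\subseteq Re$, and hence $be=\det(b)e$.
The image of $S$ in $G_{\fm'}$ therefore consists of unipotent elements, so
it is trivial. Thus $S\subseteq N^0$. The weight decomposition for $S$ is
$R_c^r=R_ce\oplus V$, where $V$ is a free $R_c$-module fixed pointwise by
$S$, and $S$ acts on $R_ce$ by a nontrivial character.

\emph{Step 2: the image $\overline N$ of $N^0$ in $\GL_r(k)$ is
irreducible.} Let $\Gamma$ be the group generated by the matrices
$M(\theta,c)$, $\theta\in U_\fm$. Suppose $W$ is a nonzero proper
$\Gamma$-stable subspace of $k^r$. Since $e$ is a cyclic vector,
$e\notin W$. The differences $M(\theta',c)-M(\theta,c)$ map $W$ into
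$W\cap ke=0$, so all $M(\theta,c)$ agree on $W$ and share an eigenvalue
$\omega$. By \eqref{eq:M}, $T+\sum_j\omega^jg_j=c$, contrary to regularity.
Hence $\Gamma$ is irreducible.

By Clifford's theorem, $k^r$ is a semisimple $\overline N$-module, and
$\Gamma$ permutes its isotypic components transitively. In a decomposition
into irreducibles, $S$ acts nontrivially on exactly one summand. That
summand has multiplicity one, so every isotypic component is irreducible.
The connected group $B$ preserves each component. Hence all $M(\theta,c)$
permute the components in the same way, necessarily in a single cycle, say
of length $l$. The characteristic polynomial of $M(\theta,c)$ is then a
polynomial in $X^l$. By \eqref{eq:M}, $l$ divides $s=1$.

\emph{Step 3: $N\supseteq\SL_r(R_c)$.} Let $P$ be the additive group of
$R_c$-linear forms $\ell$ on $R_c^r$ such that $\ell(e)=0$ and the
transvection $1+e\ell$ lies in $N$. Conjugation by $b\in B$ multiplies
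$\ell$ by $\det b$, so $P$ is an $R_c$-module by \eqref{eq:detB}.

Let $\lambda$ be a cocharacter of $S$ with positive weight on $e$. The
connected group $N^0$ is generated by the centralizer of $\lambda$ and the
two subgroups contracted to $1$ by $\lambda$ and by $\lambda^{-1}$
\cite[Prop.~2.1.8]{CGP}. The centralizer preserves $R_ce$, $V$ and $P$. The
first contracted subgroup consists of transvections $1+e\ell$ with
$\ell\in P$, and the second fixes $V$ pointwise. Therefore the common kernel
of the reductions of the forms in $P$, taken inside $V/(t-c)V$, is a proper
$\overline N$-stable subspace of $k^r$. It is zero by Step~2.

By Nakayama's lemma, $P$ contains every form vanishing on $e$. Conjugating
by powers of $M_0$, we find that $N$ contains all elementary matrices with
respect to the basis $e,M_0e,\dots,M_0^{r-1}e$. These generate
$\SL_r(R_c)$.

\emph{Step 4: $\det N=R_c^\times$.} Let $L=R_c^\times/\det N$, an affine
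algebraic group, and let $\overline H$ be the image of $H$ in
$L\times G_{\fm'}$. By the definition of $N$, the projection
$\overline H\to G_{\fm'}$ is an injective homomorphism, hence a finite
morphism. Consider the map
\[
U_\fm\longrightarrow\overline H,\qquad\theta\longmapsto M(\theta)M_0^{-1}.
\]
Its second component extends to $\theta=c$, because $g_r(c)\fm'(c)\neq0$. By
the valuative criterion of properness, so does its first component. Since
$k^\times\subseteq\det N$, the first component is a fixed translate of the
class of $1+(t-c)/(c-\theta)$, which is defined at every other point of
$\mathbb P^1$. We obtain a morphism $\mathbb P^1\to L$, and it must be
constant. So $B$ has trivial image in $L$, and \eqref{eq:detB} gives $L=1$.
\end{proof}

\section{Equidistribution and the divisibility loci}\label{s:equi}

In this section all roots of $\fm$ are regular, and
$\delta=r^2\deg\fm>0$. We let $Q$ tend to infinity through the powers of $q$
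for which $\F_Q$ contains these roots. Implied constants may depend on
everything except $Q$. The estimates serve only to prove a geometric
statement, Corollary~\ref{cor:loci}, so no further uniformity is needed.

\begin{prop}\label{prop:equi}
Let $n\geq3\delta^2$ and $G=\GL_r(\F_Q[t]/\fm)$. Uniformly in $g\in G$,
\[
\#\{\bt\in U_\fm(\F_Q)^n:\ \Phi(\bt)\equiv g\bmod\fm\}
=\bigl(1+O(Q^{-1/2})\bigr)Q^{n-\delta}.
\]
\end{prop}

\begin{proof}
Let $\nu$ be the distribution of $M(\theta)\in G$ for $\theta$ uniform in
$U_\fm(\F_Q)$, and put $\mu=\nu^{*\delta^2}$. Note that
$|G|=(1+O(Q^{-1}))Q^\delta$.

By Lemma~\ref{lem:products} and Proposition~\ref{prop:group}, the product
map $U_\fm^{\,\delta}\to G_\fm$ is dominant. Its source and target have the
same dimension, so its restriction to a dense open set has fibres of bounded
cardinality. Hence $\nu^{*\delta}=\nu_1+\nu_2$ with $\nu_1,\nu_2\geq0$,
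$\|\nu_1\|_\infty=O(Q^{-\delta})$ and $\|\nu_2\|_1=O(Q^{-1})$. Expand
$\mu=(\nu_1+\nu_2)^{*\delta}$. Each term containing $\nu_1$ is pointwise
$O(Q^{-\delta})$, and the remaining term has total mass $O(Q^{-\delta})$.
Thus $\|\mu\|_\infty=O(|G|^{-1})$. Write
$\widehat\mu(\rho)=\sum_g\mu(g)\rho(g)$ for an irreducible unitary
representation $\rho$ of $G$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_\rho\dim\rho\,\|\widehat\mu(\rho)\|_{\mathrm{HS}}^2
=|G|\sum_g\mu(g)^2=O(1).
\end{equation}

We claim that $\|\widehat\mu(\rho)\|_{\mathrm{op}}=O(Q^{-1/2})$ for
$\rho\neq1$. Suppose first that $\rho$ is nontrivial on
$\SL_r(\F_Q[t]/\fm)$. Then it is nontrivial on a root subgroup, which is a
copy of the additive group of $\F_Q[t]/\fm$. Conjugation by diagonal
matrices makes $\F_Q^\times$ act freely on the nontrivial characters of this
subgroup. So $\dim\rho\geq Q-1$, and the claim follows from
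\eqref{eq:parseval}.

Otherwise $\rho=\psi\circ\det$ for a nontrivial character $\psi$ of
$(\F_Q[t]/\fm)^\times$. Let $\mathrm N$ be the norm from $\F_Q[t]/g_r$ to
$\F_Q$, with $\mathrm N=1$ if $g_r$ is constant. Then $g_r(\theta)$ is a
fixed multiple of $\mathrm N(t-\theta)$. By \eqref{eq:M}, $\rho(M(\theta))$
is a fixed root of unity times the value at $t-\theta$ of the Dirichlet
character
\[
u\longmapsto\psi(u)\,\psi(\mathrm N(u))^{-1}
\]
modulo $g_r\fm$. This character is nontrivial because $g_r$ and $\fm$ are
coprime. By the Riemann hypothesis for its $L$-function (see
\cite[Chs.~4, 9]{Rosen}), its sum over the monic linear polynomials has
absolute value at most $\deg(g_r\fm)\,Q^{1/2}$. So
$\widehat\nu(\rho)=O(Q^{-1/2})$, and the claim follows.

Fourier inversion and \eqref{eq:parseval} now give
\[
\bigl||G|\,\mu^{*3}(g)-1\bigr|
\leq\sum_{\rho\neq1}\dim\rho\,\|\widehat\mu(\rho)\|_{\mathrm{op}}
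\|\widehat\mu(\rho)\|_{\mathrm{HS}}^2=O(Q^{-1/2}).
\]
Further convolution with $\nu$ preserves this estimate.
\end{proof}

Define the \emph{divisibility locus}
\[
X_\fm=\{\bt\in U_\fm^{\,n}:\ \fm\text{ divides }f(\bt,t)\}.
\]

\begin{cor}\label{cor:loci}
Let $n\geq48r^4$. Suppose that $\deg\fm\leq4$ and that the roots of $\fm$
are regular and have multiplicity at most $3$. Then $X_\fm$ is irreducible
of dimension $n-\deg\fm$.
\end{cor}

\begin{proof}
We first show that $Z=\{g\in G_\fm:\det(1-g)=0\}$ is irreducible of
codimension $\deg\fm$. It is a product over the roots of $\fm$, so assume
$\fm=(t-c)^a$ with $a\leq3$. The determinant has nonzero differential at
matrices of corank one. Hence the part of $Z$ where $1-g(c)$ has corank one
is a jet space of a smooth irreducible hypersurface, and it is irreducible
of codimension $a$. The part where the corank is larger has codimension at
least $4$. It contains no component of $Z$, which is defined by $a$
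equations.

By Lemma~\ref{lem:transfer}, $X_\fm=\Phi^{-1}(Z)$. Since
$3\delta^2\leq48r^4$, Proposition~\ref{prop:equi} and the Lang--Weil
estimate \cite{LW} for $Z$ give $\#X_\fm(\F_Q)\sim Q^{n-\deg\fm}$. Every
component of $X_\fm$ has dimension at least $n-\deg\fm$, as $X_\fm$ is
defined by $\deg\fm$ equations. Applying Lang--Weil over fields on which all
components are defined, we conclude that there is exactly one component,
and that it has this dimension.
\end{proof}

\section{The Galois group}\label{s:galois}

We now assume, in addition to $s=1$, that $n\geq48r^4$ and that $\phi$ is
not obstructed in degree $n$. Put
\begin{align*}
\Delta&=\{(\bt,c):\ c\text{ regular},\ \bt\in X_{(t-c)^2}\},\\
Y&=\{(\bt,c_1,c_2):\ c_1\neq c_2\text{ regular},\ \bt\in X_{(t-c_1)(t-c_2)}\}.
\end{align*}

\begin{lem}\label{lem:irred}
The varieties $\Delta$ and $Y$ are irreducible, of dimensions $n-1$ and $n$
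respectively.
\end{lem}

\begin{proof}
The variety $\Delta$ is defined by two equations in an open subset of
$\Aff^{n+1}$, so its components have dimension at least $n-1$. By
Corollary~\ref{cor:loci}, the fibres of $(\bt,c)\mapsto c$ are irreducible
of dimension $n-2$. Every component therefore has dimension $n-1$ and
contains the general fibre, so there is only one. The argument for $Y$ is
the same, using the projection to $(c_1,c_2)$.
\end{proof}

\begin{lem}\label{lem:nonvanish}
None of the following functions of $(\bt,c)$ vanishes identically on
$\Delta$:
\begin{enumerate}
\item $f(\bt,c')$, for a fixed irregular $c'\in k$;
\item $f(\bt,\theta_i)$, for a fixed $i$;
\item $(\partial f/\partial\theta_0)(\bt,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a regular $c$. We use Lemma~\ref{lem:transfer} throughout.

(1) Let $\fm=(t-c)^2(t-c')$. By Lemma~\ref{lem:fixed}, there is
$\bt\in U_\fm^{\,n}$ with $f(\bt,c')\neq0$. By Lemma~\ref{lem:products} and
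Proposition~\ref{prop:group}, the image of $\Phi$ in $G_\fm$ is stable under
$G_{(t-c)^2}\times1$. We can therefore change $\bt$ so that
$\Phi\equiv1\bmod(t-c)^2$ while $\Phi\bmod(t-c')$ stays the same. Then
$(\bt,c)\in\Delta$ and $f(\bt,c')\neq0$.

(2) By cyclic symmetry, assume $i=0$. Write $\Phi=\Psi M(\theta_0)$. Choose
a regular $\theta_0\neq c$, and let $\fm=(t-c)^2(t-\theta_0)$. The product
$\Psi$ of the other $n-1$ matrices takes every value in $G_\fm$. Take
$\Psi\equiv M(\theta_0)^{-1}\bmod(t-c)^2$, and take $\Psi\bmod(t-\theta_0)$
to be a scalar $z\in k^\times$ with $\det(1-zM(\theta_0,\theta_0))\neq0$.

(3) The entry $(c-\theta)/g_r(\theta)$ of $M(\theta,c)$ has a simple zero,
so its derivative is not identically zero. Choose $\theta_0\in U_{t-c}$ at
which the matrix $E=M(\theta,c)^{-1}\,\partial_\theta M(\theta,c)$ is
nonzero. Idempotents of rank one span $\Mat_r(k)$, so one of them, say
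$\pi$, satisfies $\tr(\pi E)\neq0$. Let $g\in\GL_r(k)$ have $1$ as a simple
eigenvalue, with spectral projection $\pi$. Choose
$\theta_1,\dots,\theta_{n-1}$ so that $\Phi\equiv g\bmod(t-c)^2$. Then
$(\bt,c)\in\Delta$, and at this point
\[
\frac{\partial}{\partial\theta_0}\det(1-\Phi)=-\tr\bigl(\adj(1-g)\,gE\bigr).
\]
This is nonzero, because $\adj(1-g)\,g$ is a nonzero multiple of $\pi$.
\end{proof}

\begin{thm}\label{thm:galois}
The polynomial $f$ is separable over $K=k(\bt)$, and its Galois group is
$S_n$.
\end{thm}

\begin{proof}
Let $\xi\in\overline K$ be a root of $f$. Then $\xi\notin k$ by
Lemma~\ref{lem:fixed}, and $\xi\neq\theta_i$ for all $i$ by
Lemma~\ref{lem:nonvanish}(2). If $\xi$ were a multiple root, $(\bt,\xi)$
would be a point of $\Delta(\overline K)$ of transcendence degree $n$ over
$k$. This is impossible by Lemma~\ref{lem:irred}, so $f$ is separable. If
$\xi_1,\xi_2$ are distinct roots, then $(\bt,\xi_1,\xi_2)$ is a point of
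$Y(\overline K)$ of transcendence degree $n$, hence a generic point. Any two
ordered pairs of distinct roots thus satisfy the same polynomial relations
over $K$. So the Galois group is doubly transitive, and it suffices to find
a transposition in it.

By Corollary~\ref{cor:loci}, the points of $\Delta$ at which $c$ is a root
of multiplicity at least three form a set of dimension at most $1+(n-3)$.
Similarly, the points at which $f$ has a second multiple root, regular and
different from every $\theta_i$, form a set of dimension at most $2+(n-4)$.
Since $\Delta$ is irreducible of dimension $n-1$, there is a point
$(\bt^*,c)$ outside both sets at which none of the finitely many functions
in Lemma~\ref{lem:nonvanish} vanishes. All roots of $f(\bt^*,t)$ are then
regular and different from the $\theta_i^*$. Hence $c$ is a double root and
the other $n-2$ roots are simple.

By Hensel's lemma, $f$ factors over $k[[\bt-\bt^*]]$ into $n-2$ linear
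factors and a monic quadratic reducing to $(t-c)^2$. If the quadratic split,
both its factors would vanish at $(\bt^*,c)$, and so would
$\partial f/\partial\theta_0$. It is therefore irreducible over this normal
domain, and hence over its fraction field. The Galois group of $f$ over that
field is generated by a transposition, and it is a subgroup of the Galois
group over $K$.
\end{proof}

\section{Factorization types and the Koblitz asymptotic}\label{s:count}

We return to arbitrary $s$, and put $d=\gcd(s,n)$ and $m=n/d$. A polynomial
has \emph{type} $\lambda=(\lambda_1,\lambda_2,\dots)$ if it is squarefree
and its prime factors have degrees $\lambda_1,\lambda_2,\dots$. For a
partition $\lambda$ of $m$, let $z_\lambda$ be the order of the centralizer
in $S_m$ of a permutation of cycle type $\lambda$.

We use the Lang--Weil estimate \cite{LW} in its uniform form. A
geometrically irreducible locally closed subvariety of affine space over
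$\F_Q$, of dimension $m$, has $Q^m+O(Q^{m-1/2})$ rational points. The
implied constant depends only on the number of variables and on the number
and degrees of the polynomials defining it.

\begin{thm}\label{thm:types}
Let $n\geq48r^4$, and assume that $\phi$ is not obstructed in degree $n$.
For every partition $\lambda$ of $m$,
\[
\#\{\fp:\ \deg\fp=n,\ \chi_\phi(\fp)\text{ has type }(d\lambda_1,d\lambda_2,\dots)\}
=\frac{q^n}{n\,z_\lambda}+O_{n,h}\bigl(q^{n-1/2}\bigr).
\]
\end{thm}

\begin{proof}
Let $f_0(\eta,t)$, with $\eta=(\eta_l)_{l\in\mathbb Z/m}$, be the polynomial
\eqref{eq:D} attached to the length $m$ and the coefficients
$g_s,g_{2s},\dots,g_r$. We have $m\geq48(r/s)^4$. Every $m$-th root of unity
in $k$ is the $s$-th power of an $n$-th root of unity, so these data are not
obstructed in degree $m$. By Theorem~\ref{thm:galois}, $f_0$ is separable
with Galois group $S_m$ over $k(\eta)$.

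The matrix $D(\bt)$ is block diagonal with respect to the cosets of the
subgroup generated by $s$ in $\mathbb Z/n$. Hence
\begin{equation}\label{eq:blocks}
f(\bt,t)=\prod_{a=0}^{d-1}f_0\bigl((\theta_{a+sl})_l,t\bigr).
\end{equation}
The factors involve disjoint sets of variables and have no roots in $k$, so
they have no common root. Thus the discriminant of $f$ is a nonzero
polynomial of bounded degree. It vanishes at
$(\alpha,\alpha^q,\dots,\alpha^{q^{n-1}})$ for only $O_{n,h}(q^{n-1})$
elements $\alpha\in\F_{q^n}$.

Put $Q=q^d$, and choose $u$ with $su\equiv d\pmod n$. Then $u$ is prime to
$m$. The map $\alpha\mapsto\eta=(\alpha^{q^{sl}})_l$ identifies $\F_{q^n}$
with the set of solutions of $\eta_l^Q=\eta_{l+u}$. By cyclic symmetry,
$f_\alpha=f_0(\eta,t)$ lies in $\F_Q[t]$. Consider
\[
W=\Bigl\{(\eta,\xi)\in\Aff^m\times\Aff^m:\
f_0(\eta,t)=\prod_{j=1}^m(t-\xi_j),\ \ \xi_i\neq\xi_j\text{ for }i\neq j\Bigr\}.
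\]
This is an $S_m$-torsor over an open subset of $\Aff^m$, and it is
irreducible because the Galois group of $f_0$ is $S_m$.

Let $\sigma\in S_m$ have cycle type $\lambda$. The equations
\begin{equation}\label{eq:twist}
\eta_l^Q=\eta_{l+u},\qquad\xi_j^Q=\xi_{\sigma(j)}
\end{equation}
define an $\F_Q$-structure on the vector space $k^{2m}$, and $W$ is stable
under the corresponding Frobenius. After a linear change of coordinates, $W$
is thus defined over $\F_Q$, by polynomials whose number and degrees are
bounded in terms of $n$ and $h$. By Lang--Weil, $q^n+O_{n,h}(q^{n-1/2})$
points of $W$ satisfy \eqref{eq:twist}. An element $\alpha$ lies below
exactly $z_\lambda$ of these points if $f_\alpha$ has type $\lambda$ over
$\F_Q$, and below none otherwise. So $f_\alpha$ has type $\lambda$ for
$q^n/z_\lambda+O_{n,h}(q^{n-1/2})$ elements $\alpha$.

Discard those $\alpha$ which lie in a proper subfield or at which the
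discriminant of $f$ vanishes. Each remaining $\alpha$ is one of the $n$
roots of a prime $\fp$ of degree $n$. By Lemma~\ref{lem:special} and
\eqref{eq:blocks}, $\chi_\phi(\fp)$ is the norm of $f_\alpha(T)$ from
$\F_Q[T]$ to $A$. This norm is squarefree, so its prime factors are the
norms of the prime factors of $f_\alpha$. Taking norms multiplies degrees by
$d$, and the theorem follows.
\end{proof}

\begin{thm}\label{thm:koblitz}
Let $\phi_T=T+g_1\tau+\dots+g_r\tau^r$, with $g_j\in A$, $g_r\neq0$ and
$\deg g_j\leq h$, and let $n\geq48r^4$. Then
\[
\#\{\fp:\ \deg\fp=n,\ \chi_\phi(\fp)\text{ is prime}\}
=C\,\frac{q^n}{n^2}+O_{n,h}\bigl(q^{n-1/2}\bigr),
\]
where $C=0$ if $\phi$ is obstructed in degree $n$, and $C=\gcd(s,n)$
otherwise.
\end{thm}

\begin{proof}
In the unobstructed case, apply Theorem~\ref{thm:types} with $\lambda=(m)$,
for which $z_\lambda=n/d$. In the obstructed case,
Lemmas~\ref{lem:special} and~\ref{lem:fixed} give an element $c\in k$ that
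is a root of every $\chi_\phi(\fp)$ with $\deg\fp=n$. If $\chi_\phi(\fp)$ is
prime, it is the minimal polynomial of $c$. Since $\chi_\phi(\fp)$ and $\fp$
have the same coefficient of $T^{n-1}$, this happens for at most $q^{n-1}$
primes.
\end{proof}

\begin{cor}\label{cor:mobius}
Under the hypotheses of Theorem~\textup{\ref{thm:types}}, the M\"obius
function $\mu_A$ of $A$ satisfies
\[
\sum_{\deg\fp=n}\mu_A\bigl(\chi_\phi(\fp)\bigr)=O_{n,h}\bigl(q^{n-1/2}\bigr).
\]
\end{cor}

\begin{proof}
Since $\sum_\lambda z_\lambda^{-1}=1$, the types in Theorem~\ref{thm:types}
account for all but $O_{n,h}(q^{n-1/2})$ primes. As $m\geq2$, exactly half
of the elements of $S_m$ have an even number of cycles.
\end{proof}

\section{Comparison with \texorpdfstring{\cite{Jain} and \cite{Zywina}}{earlier work}}\label{s:comparison}

The modules studied in \cite{Jain} have rank two, no complex
multiplication, no rational torsion, and geometric division fields at all
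primes. The absence of complex multiplication forces $s=1$. The last two
conditions exclude a nonzero submodule of constants. For such modules
Theorem~\ref{thm:koblitz} therefore gives $C=1$. If the Galois action on the
torsion is as large as possible, Koblitz's heuristic predicts the constant
\[
\prod_{\fl}\left(1-\frac{|\fl|^2-|\fl|-1}{(|\fl|-1)^3(|\fl|+1)}\right)=1+O(q^{-1}),
\]
where $\fl$ runs over the primes of $A$ and $|\fl|=q^{\deg\fl}$. The two
constants agree to within our error term. Our hypotheses can be checked by
inspection: for example, $\phi_T=T+\tau+\tau^2$ has $C=1$ for every $q$ and
every $n\geq768$.

The example of \cite{Zywina} has a coefficient whose degree grows with $q$,
so our error term gives no information about it. Some restriction on the
degrees is unavoidable. The module $\phi_T=T-T^q\tau$ is not obstructed in
any degree, but $\phi_T(1/T)=0$. Hence $T$ divides $\chi_\phi(\fp)$ for every
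$\fp\neq T$, and $\chi_\phi(\fp)$ is never prime when $\deg\fp\geq2$. The
implied constant in Theorem~\ref{thm:koblitz} therefore cannot be
independent of $h$.

\end{document}
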